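\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\V{\mathcal{V}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\Wl{\mathcal{W}_{\rm lin}}
\def\cl{c_{\rm lin}}
\let\e=\varepsilon
\let\ol=\overline
\let\ul=\underline

\title{\bf Influence of a road on the speed and shape of an invasion with an Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic shape of invasions in the road-field model, which couples a half-plane with a line of fast diffusion, without the Fisher-KPP hypothesis. For monostable, ignition and bistable reactions, we prove that there is a speed of invasion along the road. The invasion set is the convex hull of the usual half-disc, of the two points given by this speed and, when the null state is linearly unstable, of an explicit set given by a principal eigenvalue. We then let the diffusion $D$ on the road go to infinity. The sign of an explicit integral decides whether the speed is of order $\sqrt D$ or remains bounded, and both cases occur for bistable reactions. The speed is obtained as the critical speed of a moving niche.
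\end{abstract}

\section{Setting of the problem and main results}

\subsection{Introduction}

Roads, rivers and other corridors carry individuals much faster than the habitat around them. The road-field model of Berestycki, Roquejoffre and Rossi \cite{BRR1} describes this situation by a diffusion equation on a line, coupled with a reaction-diffusion equation in a half-plane. It predicts that the road accelerates an invasion as soon as its diffusivity $D$ is more than twice that of the field, and that the speed grows like $\sqrt D$. The shape of the invaded region is also known \cite{BRR3}.

These predictions rest on the Fisher-KPP hypothesis, according to which a population grows best when it is sparse. Many populations violate it, for instance because isolated individuals fail to find mates. This is the \emph{Allee effect}. It matters particularly in the presence of a road, which transports individuals far away but also dilutes them. In mathematical terms, the linearized system no longer determines the propagation. To our knowledge, the results available in this case concern fields of bounded width, and in the half-plane even the existence of a speed of invasion has remained open. We address the following questions.

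\begin{question}\label{q1}
Without the Fisher-KPP hypothesis, does an invasion have an asymptotic speed along the road and an asymptotic shape in the field? What is this shape?
\end{question}

\begin{question}\label{q2}
Can fast diffusion on the road make the invasion arbitrarily fast in spite of an Allee effect?
\end{question}

Our starting point is an idea of Berestycki, Ducasse and Rossi \cite{BDR2}. They place the population in a bounded niche that moves along the road, and study the stationary problem in the moving frame through principal eigenvalues on truncated domains. In the Fisher-KPP case, they show that the critical speeds of large niches converge to the speed of invasion. We use a moving niche to \emph{construct} the speed of invasion when no formula for it is available.

\subsection{The model}

We write $z=(x,y)$, $\Pi:=\R\times[0,+\infty)$, $e_x:=(1,0)$ and $e_y:=(0,1)$. Let $u(t,x)$ be the density on the road $\{y=0\}$ and $v(t,x,y)$ the density in the field. After multiplying $u$ by $\mu/\nu$, the system of \cite{BRR1} reads
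\begin{equation}\label{rf}
\begin{cases}
\partial_t u-D\partial_{xx}u=\mu\,(v|_{y=0}-u), & t>0,\ x\in\R,\\
\partial_t v-d\Delta v=f(v), & t>0,\ x\in\R,\ y>0,\\
-d\,\partial_y v|_{y=0}=\nu\,(u-v|_{y=0}), & t>0,\ x\in\R,
\end{cases}
\end{equation}
where $D,d,\mu,\nu$ are positive constants. We assume that $f\in C^1([0,1])$, that $f(0)=f(1)=0$, and that $f$ is of one of the three classical types:
\begin{itemize}
\item[(M)] \emph{monostable}: $f>0$ on $(0,1)$, in which case we set $\theta:=0$;
\item[(I)] \emph{ignition}: $f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$, for some $\theta\in(0,1)$;
\item[(B)] \emph{bistable}: $f<0$ on $(0,\theta)$ and $f>0$ on $(\theta,1)$, for some $\theta\in(0,1)$, with $f'(\theta)>0$ and $\int_0^1f>0$.
\end{itemize}
We set $r:=f'(0)$ and $F(s):=\int_0^sf$. In the three cases, $F(s)<F(1)$ for $s<1$.

Initial data are always continuous, compactly supported and valued in $[0,1]$. We write $U=(u,v)$. A statement on $U$ at a point $z$ concerns $v$, and also $u$ if $z$ lies on the road. Well-posedness, parabolic estimates and the strong maximum principle for \eqref{rf} are as in \cite{BRR1}.

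\begin{definition}
A solution $U$ \emph{invades} if $U(t,\cdot)\to1$ locally uniformly in $\Pi$ as $t\to+\infty$.
\end{definition}

Small populations may die out. On the other hand, we shall see that $U$ invades whenever $v(0,\cdot)$ is close to $1$ on a large disc.

\subsection{Related models and previous results}

Without a road, invasions spread in all directions with the speed $c_0$ of planar fronts. We use the following classical facts.

\begin{prop}[\cite{AW,FM}]\label{classical}
There is a least $c_0>0$ for which $d\varphi''+c_0\varphi'+f(\varphi)=0$ has a solution with $\varphi'<0$, $\varphi(-\infty)=1$ and $\varphi(+\infty)=0$. At $+\infty$, the ratio $-\varphi'/\varphi$ tends to a root $\lambda_0\geq0$ of $d\lambda^2-c_0\lambda+r=0$.

If $0<c<c_0$ and $\sigma<1$ is close enough to $1$, the solution of $d\phi''+c\phi'+f(\phi)=0$ with $\phi(0)=\sigma$, $\phi'(0)=0$ decreases and reaches $0$ at a finite point.
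\end{prop}

Under the Fisher-KPP hypothesis $0<f(s)\leq rs$ on $(0,1)$, the speed along the road for \eqref{rf} is computed in \cite{BRR1}. It exceeds $c_0$ if and only if $D>2d$. The invasion set is obtained in \cite{BRR3}, and Henderson and Lam \cite{HL} recover it through a Hamilton--Jacobi equation and describe the optimal paths. The extensions to periodic media \cite{A,GMZ,Z}, to moving niches \cite{BDR1,BDR2} and to predator-prey systems \cite{XRW} also rely on the linearization.

The closest results outside this framework are those of Dietrich \cite{D1,D2} and of Dietrich and Roquejoffre \cite{DR}. They concern ignition reactions in a strip. They establish the existence of travelling waves, show that their speed is of order $\sqrt D$, and study the convergence to these waves. In the half-plane, two difficulties are added. The front is unbounded, and the part driven by the road has to be matched with oblique fronts in the field.

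\subsection{Main results}

We first describe the contribution of the linearized system when $r>0$. Let $\omega(\beta):=\mu d\beta/(\nu+d\beta)$. For $\lambda\in\R$, let $\beta(\lambda)$ be the positive root of
\begin{equation}\label{beta}
d\beta^2+r+\omega(\beta)=(D-d)\lambda^2
\end{equation}
if $(D-d)\lambda^2>r$, and let $\beta(\lambda):=0$ otherwise. Define
\begin{gather}
H(\lambda):=d\big(\lambda^2+\beta(\lambda)^2\big)+r
=\min_{\beta\geq0}\max\big\{d(\lambda^2+\beta^2)+r,\ D\lambda^2-\omega(\beta)\big\},\label{H}\\
G(\lambda,\beta):=\max\big\{H(\lambda),\ d(\lambda^2+\beta^2)+r\big\},\qquad(\lambda,\beta)\in\R^2.\notag
\end{gather}
The number $H(\lambda)$ is the growth rate of the modes $e^{-\lambda x}$ in the linearized system. As $\omega$ is concave, $H$ and $G$ are convex. The set
$$
\Wl:=\{z\in\R^2:\ z\cdot k\leq G(k)\ \text{ for all }k\in\R^2\}
$$
is compact and convex, and its support function is $\cl(e):=\inf_{\tau>0}G(\tau e)/\tau$. When $r\leq0$, we set $\Wl:=\{0\}$ and $\cl:=0$.

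\begin{theorem}\label{th shape}
There is a speed $c_*\in[c_0,+\infty)$, independent of the initial datum, with the following property. Let
$$
\W:=\Pi\cap{\rm conv}\Big(\{|z|\leq c_0\}\cup\{\pm c_*e_x\}\cup\Wl\Big),
$$
and let $\e\in(0,1)$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{rf} tends to $0$ uniformly on $\Pi\setminus(1+\e)t\,\W$ as $t\to+\infty$.
\item[(ii)] Every invading solution tends to $1$ uniformly on $(1-\e)t\,\W$ as $t\to+\infty$.
\end{enumerate}
Moreover, $\W\cap\{y=0\}=[-c_*,c_*]\times\{0\}$.
\end{theorem}

This answers Question \ref{q1}. In the Fisher-KPP case $\Wl$ contains the other two pieces, and we recover the set of \cite{BRR3}. When $r\leq0$, and in particular in cases (I) and (B), the set $\W$ is the convex hull of a half-disc and two points. The invasion then obeys a Huygens principle: each point of the road, once reached, emits a wave of speed $c_0$. If $c_*>c_0$, the front has straight parts, which meet the road at the angle $\arcsin(c_0/c_*)$. This contrasts with the strictly convex shape found in \cite{BRR3}.

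We turn to Question \ref{q2}. For $s\in[0,1]$, let $\psi_s$ be the minimal nonnegative solution of
\begin{equation}\label{layer}
-d\psi''=f(\psi)\quad\text{for }y>0,\qquad-d\psi'(0)=\nu\,(s-\psi(0)).
\end{equation}
It is the state reached by an initially empty field when the density on the road is held at $s$. We set
$$
g(s):=\psi_s(0)-s,\qquad \A:=\int_0^1g(s)\,ds.
$$
The number $\A$ depends only on $f$, $d$ and $\nu$.

\begin{theorem}\label{th D}
Let $M_\pm:=\sup_{0<s\leq1}\big(\pm f(s)/s\big)$.
\begin{enumerate}
\item[(i)] One has $c_*\leq2\sqrt{\max\{d,D\}M_+}$. If $D\leq dc_0^2/(c_0^2+dM_-)$, then $c_*=c_0$.
\item[(ii)] If $\A>0$, then $\liminf_{D\to+\infty}c_*/\sqrt D>0$.
\item[(iii)] If $\A<0$, then $c_*\leq2\sqrt{d\max f'}$ for all sufficiently large $D$.
\end{enumerate}
In cases {\rm(M)} and {\rm(I)}, $\A>0$. In case {\rm(B)} both signs occur, and $\A<0$ whenever $\nu$ is small enough.
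\end{theorem}

Thus the answer to Question \ref{q2} is positive for monostable and ignition reactions. A strong Allee effect, on the contrary, can keep the speed below a bound which does not involve the road at all. We do not treat the borderline case $\A=0$.

Besides \cite{BDR2}, the proofs borrow from several sources. Detecting a spreading speed by a forcing that moves with constant velocity goes back to Weinberger \cite{We}. The reflection argument in Section \ref{sec niche} is in the spirit of Jones \cite{J}. Comparisons up to a shift in time, as in Lemma \ref{shift}, appear in \cite{Ro}. The complex exponents of Lemma \ref{linear sub} come from \cite{BRR1}, and paths that follow the road and then enter the field are described in \cite{BRR3,HL}.

Section \ref{sec tools} gathers the comparison results and the properties of the principal eigenvalue. The speed $c_*$ is constructed in Section \ref{sec road}. Theorems \ref{th shape} and \ref{th D} are proved in Sections \ref{sec shape} and \ref{sec D} respectively.

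\section{Comparison results and the principal eigenvalue}\label{sec tools}

\subsection{Comparison principles}

Subsolutions and supersolutions are defined by replacing $=$ with $\leq$ and $\geq$ in \eqref{rf}. We attach the first inequality to $u$, the second to $v$ at points where $y>0$, and the third to $v$ at points where $y=0$.

\begin{lemma}\label{cp}
Let $Q\subset\Pi$ be closed, and let $\ul U,\ol U$ be continuous pairs on $[0,T]\times Q$ with values in $[0,1]$. Suppose that $\ul U\leq\ol U$ at $t=0$ and on the boundary of $Q$ relative to $\Pi$. Suppose also that, at each point where a component of $\ul U$ is strictly larger than that of $\ol U$, these components satisfy the subsolution and supersolution inequalities attached to them. Then $\ul U\leq\ol U$.
\end{lemma}

\begin{proof}
Let $(\delta_u,\delta_v):=\ul U-\ol U$ and $h:=\e e^{Mt}(1+x^2+(y-1)^2)$, with $\e>0$ and $M>2D+4d+\|f'\|_\infty$. Consider a first point where $\delta_u$ or $\delta_v$ reaches $h$. If it is $\delta_u$, then $0<\partial_t\delta_u-D\partial_{xx}\delta_u\leq\mu(\delta_v-\delta_u)\leq0$. If it is $\delta_v$ and $y>0$, then $\|f'\|_\infty h<\partial_t\delta_v-d\Delta\delta_v\leq\|f'\|_\infty h$. If it is $\delta_v$ and $y=0$, then $\partial_y\delta_v\leq\partial_yh<0$ and $\delta_v\geq\delta_u$, whereas $-d\partial_y\delta_v+\nu(\delta_v-\delta_u)\leq0$. All three cases are impossible, and we let $\e\to0$.
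\end{proof}

In our applications one of the pairs is a classical solution, so the other only needs to satisfy the inequalities in the viscosity sense. This covers minima of supersolutions, maxima of subsolutions, and functions that are $C^1$ and piecewise $C^2$. The lemma also holds with the additional terms of \eqref{niche} below, which are nonincreasing in the unknowns.

\begin{lemma}\label{shift}
Let $U$ be a solution of \eqref{rf}. Let $\ol U$ be a supersolution with values in $[0,1]$ that tends to $1$ locally uniformly as $t\to+\infty$. There are $T,R>0$ such that $U(t,z)\leq\ol U(t+T,z)$ whenever $t\geq1$ or $|z|\geq R$.
\end{lemma}

\begin{proof}
Take $R$ such that $U(0,\cdot)$ is supported in $\{|z|<R\}$. By the strong maximum principle, $U<1$ on the compact set $\{0\leq t\leq1,\ |z|=R\}\cup\{t=1,\ |z|\leq R\}$. Hence $U\leq\ol U(\cdot+T,\cdot)$ on this set for $T$ large. We apply Lemma \ref{cp} in $\{|z|\geq R\}$ for $t\in[0,1]$, and then in $\Pi$ for $t\geq1$.
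\end{proof}

\subsection{Invasion from the field}

Let $0<c<c_1<c_0$, and let $\phi$ be given by Proposition \ref{classical} for the speed $c_1$ and some $\sigma>\theta$. Extend $\phi$ by $\sigma$ on the left of the origin, and by $0$ on the right of its first zero. Put $B(z):=\phi(|z|-\rho)$ with $\rho:=d/(c_1-c)$. If $z(\cdot)$ is a path with $|z'|\leq c$, then $B(z-z(t))$ is a subsolution of the equation in the field \cite{AW}. Indeed, where $0<B<\sigma$ its defect is at most $(c_1-c-d/|z-z(t)|)\phi'\leq0$. We call $B$ a \emph{bump of speed $c$}, and the radius of its support its \emph{radius}. A bump that lies below $v$ remains so as long as its support stays in $\Pi$.

\begin{lemma}\label{upgrade}
Let $O$ be relatively open in $\Pi$, $\sigma>\theta$ and $R\geq0$. Assume that, for every compact set $\K\subset O$, one has $v(t,z+Re_y)\geq\sigma$ for $z\in t\K$ and $t$ large. Then $U\to1$ uniformly on $t\K$, for every such $\K$.
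\end{lemma}

\begin{proof}
By comparison with $\dot\zeta=f(\zeta)$, an entire solution of $\partial_tv=d\Delta v+f(v)$ in the plane with $\sigma\leq v\leq1$ is equal to $1$. Take $t_n\to+\infty$ and $(x_n,y_n)\in t_n\K$. If $y_n\to+\infty$, this remark gives $v(t_n,x_n,y_n)\to1$.

If $(y_n)$ is bounded, a subsequence of $U(t_n+t,x_n+x,y)$ converges to an entire solution $U_\infty$ of \eqref{rf} with $v_\infty\geq\sigma$ for $y\geq R$. By the same remark, $v_\infty\to1$ as $y\to+\infty$, uniformly in $(t,x)$. Take $\sigma'<1$ with $F(\sigma')>0$. The solution of $d\phi''+f(\phi)=0$ with $\phi(0)=\sigma'$, $\phi'(0)=0$ reaches $0$. It provides a stationary subsolution $(0,\ul v(y))\leq U_\infty$ that vanishes near the road and equals $\sigma'$ for large $y$.

The solution starting from this pair increases to a steady state $(u_1,V(y))\leq U_\infty$. The first equation of \eqref{rf} gives $u_1=V(0)$, and the third gives $V'(0)=0$. Since $V\geq\sigma'>\theta$ for large $y$, we have $V(+\infty)=1$. The conservation of $dV'^2/2+F(V)$ yields $F(V(0))=F(1)$. Hence $V\equiv1$ and $U_\infty\equiv1$.
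\end{proof}

Suppose that $v(0,\cdot)$ lies above a bump of speed $c$ supported in $\Pi$. Moving the bump along segments, we can apply Lemma \ref{upgrade} with $O=\Pi\cap\{|z|<c\}$. Thus $U$ invades.

\subsection{The principal eigenvalue on truncated domains}

Given $L>0$, $b_0\in\R$ and $b\in C([0,L])$, consider the problem
\begin{equation}\label{eig}
\begin{cases}
b_0\phi_0+\mu(\phi(0)-\phi_0)=\Lambda\phi_0,\\
d\phi''+b(y)\phi=\Lambda\phi\quad\text{in }(0,L),\\
-d\phi'(0)=\nu(\phi_0-\phi(0)),\qquad\phi(L)=0.
\end{cases}
\end{equation}
This is a one-dimensional version of the truncated problems of \cite{BDR1,BDR2}. It is self-adjoint, with compact resolvent, for the norm appearing in the denominator below. Its largest eigenvalue is
\begin{equation}\label{ray}
\Lambda=\max_{\phi_0\in\R,\ \phi(L)=0}\
\frac{\frac\nu\mu b_0\phi_0^2+\int_0^L(b\phi^2-d\phi'^2)-\nu(\phi_0-\phi(0))^2}{\frac\nu\mu\phi_0^2+\int_0^L\phi^2}.
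\end{equation}
Taking absolute values gives a nonnegative maximizer. By uniqueness for the ordinary differential equation, $\Lambda$ is simple, $\phi_0>0$, $\phi>0$ on $[0,L)$ and $\phi'(L)<0$.

When $r>0$, let $H^*(p):=\sup_\lambda(p\lambda-H(\lambda))$. This quantity plays the role of the generalized principal eigenvalue of \cite{BDR2} in the frame moving with speed $p$.

\begin{lemma}\label{linear sub}
Assume that $r>0$. Let $p\in\R$ and $\ell\geq0$ satisfy $\ell>H^*(p)$. There is a continuous, compactly supported pair $\Phi\geq0$, with nonzero second component, such that $\e e^{-\ell t}\Phi(x-pt,y)$ is a subsolution of \eqref{rf} for all small $\e>0$.
\end{lemma}

\begin{proof}
Let $H_L(\lambda)$ and $\Phi_\lambda$ be the principal eigenvalue and eigenfunction of \eqref{eig} for $b_0=D\lambda^2$ and $b=d\lambda^2+r$. By \eqref{ray}, $H_L$ is nondecreasing in $L$ and $H_L(\lambda)\geq d\lambda^2+r-d\pi^2/L^2$. If $\beta=\beta(\lambda)>0$, the pair $(1+d\beta/\nu,e^{-\beta y})$ solves the problem on the half-line with eigenvalue $H(\lambda)$, and we use its truncations in \eqref{ray}. In both cases $\lim_LH_L\geq H$. The functions $H_L(\lambda)-p\lambda$ are continuous, coercive and nondecreasing in $L$. We can therefore fix $L$ and $\eta>0$ such that
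$$
m_L:=\min_{\lambda\in\R}\big(H_L(\lambda)-p\lambda\big)>-\ell+2\eta.
$$

Let $\lambda_L$ be a minimizer. Since the eigenvalue is simple, $H_L$ and $\Phi_\lambda$ extend holomorphically near $\lambda_L$, the latter with values in $\mathbb C\times H^2(0,L)$ \cite{K}. By the open mapping theorem, there are $\lambda$ arbitrarily close to $\lambda_L$ such that $H_L(\lambda)-p\lambda=m'$ for some real $m'\in(m_L-\eta,m_L)$. Such a $\lambda$ is not real. If it is close enough to $\lambda_L$, both components of $\Phi_\lambda$ have argument in $(-\pi/4,\pi/4)$ for $y<L$, because the derivative at $L$ does not vanish.

The pair $e^{m't}\,{\rm Re}\big(e^{-\lambda X}\Phi_\lambda(y)\big)$, with $X=x-pt$, solves the linearized system in the strip. For $y<L$, it is positive at $X=0$ and negative at $|X|=\pi/|{\rm Im}\,\lambda|$. Let $\Phi$ be the positive part of ${\rm Re}(e^{-\lambda X}\Phi_\lambda)$ in this rectangle, extended by $0$. The conclusion follows because the coupling is cooperative, $-\ell<m'-\eta$, and $f(s)\geq(r-\eta)s$ for small $s$.
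\end{proof}

\section{The speed of invasion along the road}\label{sec road}

\subsection{Attainable velocities}

Let $\V$ be the set of $q\in\Pi$ such that, for an invading solution $U$ and every $R>0$, $U(t,\cdot)\to1$ uniformly on $\Pi\cap\{|z-tq|\leq R\}$. By Lemma \ref{shift}, $\V$ does not depend on the invading solution. It contains $0$ and is symmetric in $x$.

\begin{lemma}\label{concat}
Let $q\in\V$ and $s\in(0,1)$.
\begin{enumerate}
\item[(i)] If $p\,e_x\in\V$, then $sp\,e_x+(1-s)q\in\V$.
\item[(ii)] Every invading solution tends to $1$ uniformly on $t\K$, for each compact subset $\K$ of $\Pi\cap\{|z-(1-s)q|<sc_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ and $U^0$ be invading solutions, with $\max U^0(0,\cdot)<1$. For large $t$ we have $U(st,\cdot+stp\,e_x)\geq U^0(0,\cdot)$. Hence $U(t,\cdot+stp\,e_x)\geq U^0((1-s)t,\cdot)$, which gives (i).

For (ii), take $c<c_0$ such that $\K\subset O:=\Pi\cap\{|z-(1-s)q|<sc\}$, and a bump of speed $c$ and radius $R$. For large $t$, the bump centred at $(1-s)tq+Re_y$ lies below $v((1-s)t,\cdot)$. During the remaining time $st$ it can be moved to any point of $tO+Re_y$. We conclude by Lemma \ref{upgrade}.
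\end{proof}

We define
\begin{equation}\label{cstar}
c_*:=\sup\{c\geq0:\ c\,e_x\in\V\}.
\end{equation}
Lemma \ref{concat} with $q=0$ shows that $c_*\geq c_0$ and that $c\,e_x\in\V$ for $|c|<c_*$. Let $\lambda:=\sqrt{M_+/\max\{d,D\}}$ and $c:=2M_+/\lambda$. The pair whose two components equal $\min\{1,e^{-\lambda(x-x_0-ct)}\}$ is a supersolution, and it lies above the initial datum for $x_0$ large. Therefore
\begin{equation}\label{crude}
c_0\leq c_*\leq2\sqrt{\max\{d,D\}M_+}.
\end{equation}
It remains to show that nothing at all travels along the road faster than $c_*$.

\subsection{A barrier}

We start with a planar supersolution whose tail is prescribed.

\begin{lemma}\label{planar}
Let $c>c_0$ and $\lambda>0$ satisfy $d\lambda^2-c\lambda+r<0$. There are $\kappa>0$ and a decreasing function $P\in C([0,+\infty))\cap C^2((0,+\infty))$ such that $P(0)=1$, $P(\xi)$ is a positive multiple of $e^{-\lambda\xi}$ for large $\xi$, and
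$$
-dP''-cP'-f(P)\geq\kappa P\quad\text{in }(0,+\infty).
$$
\end{lemma}

\begin{proof}
We define $P$ by $dP'=-p(P)$, so that $dP''+cP'+f(P)=\frac pd\big(p'+\frac{df}p-c\big)$. It is enough to find $p\in C([0,1])\cap C^1([0,1))$, positive on $(0,1]$ and equal to $d\lambda s$ near $0$, such that
\begin{equation}\label{phase}
\sup_{(0,1)}\big(p'+df/p\big)<c.
\end{equation}
A continuous, piecewise $C^1$ function will do, since a corner can be smoothed.

Write the front of Proposition \ref{classical} as $d\varphi'=-p_0(\varphi)$. Then $p_0'+df/p_0=c_0$ and $p_0(s)/(ds)\to\lambda_0$ as $s\to0$. Any $k_1>\lambda_0$ close enough to $\lambda_0$ satisfies $dk_1^2-ck_1+r<0$. By convexity, $dk+r/k<c$ for all $k$ between $\lambda$ and $k_1$.

On $[0,\delta]$ we take $p(s)=d\,s\,k(s)$, where $k$ is monotone, $k=\lambda$ near $0$, $k(\delta)=k_1$, and $|sk'|$ is small. Then $p'+df/p=dk+dsk'+f(s)/(sk)$, and \eqref{phase} holds there if $\delta$ is small.

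On $[\delta,1]$ we take $p=p_0+\e$, where $\e:=dk_1\delta-p_0(\delta)$ is positive for small $\delta$. Where $f\geq0$, we have $p'+df/p\leq c_0$. In case (B) we must also consider $[\delta,\theta]$. Since $p_0'\geq c_0$ on $(0,\theta)$, we have $p_0(s)\geq c_0s$ there, and $\lambda_0>0$. Hence
$$
p'+\frac{df}p\leq c_0+\frac{d|f|}{p_0}\,\frac{\e}{p_0}\leq c_0+\frac{dM_-}{c_0}\Big(\frac{dk_1\delta}{p_0(\delta)}-1\Big)\quad\text{on }[\delta,\theta].
$$
This is less than $c$ if $k_1$ is close to $\lambda_0$ and $\delta$ is small.
\end{proof}

The next lemma says that a solution cannot overtake a fast enough line, provided it is small near the point where this line meets the road.

\begin{lemma}\label{barrier}
Let $e=(\cos\alpha,\sin\alpha)$ with $\alpha\in[0,\pi/2)$, let $c>\max\{c_0,\cl(e)\}$, and set $\xi:=z\cdot e-ct$. There are positive constants $L,m,C,\tau$, with $m>\theta$ in case {\rm(I)}, for which the following holds.

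Let $U$ be a continuous pair with values in $[0,1]$ that solves \eqref{rf} in $\{\xi>0\}$ and vanishes there at $t=0$. If $v\leq m$ in $\{\xi>0,\ y\leq L\}$ for all $t\geq0$, then $U\leq Ce^{-\tau\xi}$.
\end{lemma}

\begin{proof}
\emph{Step 1. The exponents.} We claim that there are $\tau>0$ and $\beta>\tau\sin\alpha$ such that, with $\lambda:=\tau\cos\alpha$,
\begin{equation}\label{expo}
d(\lambda^2+\beta^2)+r<c\tau,\qquad D\lambda^2-\omega(\beta)<c\tau.
\end{equation}
If $r\leq0$, take $\tau$ small and $\beta=2\tau$. If $r>0$, take $\tau$ with $G(\tau e)<c\tau$, and $\beta$ slightly larger than $\max\{\tau\sin\alpha,\beta(\lambda)\}$.

In particular $d\tau^2-c\tau+r<0$. Let $P$ and $\kappa$ be given by Lemma \ref{planar} for the decay rate $\tau$. Decreasing $\kappa$, we may assume that $c\tau-d(\lambda^2+\beta^2)\geq r+\kappa$. Choose $m>0$ such that $f'\leq r+\kappa$ on $[0,m]$. In case (I) we can take $m>\theta$.

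\medskip
\emph{Step 2. The supersolution.} Let $\gamma:=1+d\beta/\nu$ and, for $N$ large,
$$
E:=Ne^{c\tau t-\lambda x-\beta y}=Ne^{-\tau\xi-(\beta-\tau\sin\alpha)y}.
$$
For $\xi>0$ we set
$$
\ol u:=\min\{1,(P(\xi)+\gamma E)|_{y=0}\},\qquad\ol v:=\min\{1,P(\xi)+E\},
$$
and for $\xi\leq0$ we set $\ol u=\ol v=1$. We check the inequalities at points where the relevant component is less than $1$. Truncating the other component only helps.

The boundary inequality holds because $-d\partial_y\ol v\geq d\beta E=\nu(\gamma-1)E$. On the road, if $N$ is large, $\ol u<1$ only where $P$ is exactly exponential. There the defect is at least
$$
(c\tau-D\lambda^2)P+\gamma\big(c\tau-D\lambda^2+\omega(\beta)\big)E.
$$
By \eqref{expo}, this is positive for $N$ large. We now fix $N$. In the field, the defect is at least
$$
\kappa P+(r+\kappa)E-\big(f(P+E)-f(P)\big).
$$
It is nonnegative where $P+E\leq m$. It is also nonnegative for $y\geq L$ with $L$ large, because $E/P\to0$ as $y\to+\infty$, uniformly in $\xi>0$.

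Thus the inequalities can fail only for $\ol v$, at points where $\xi>0$, $y\leq L$ and $\ol v>m$. At such points $v<\ol v$ by assumption. Lemma \ref{cp} gives $U\leq(\ol u,\ol v)\leq Ce^{-\tau\xi}$.
\end{proof}

\subsection{A moving niche}\label{sec niche}

Fix a bump, and numbers $\sigma<b<1$ with $\sigma$ not smaller than the maximum of the bump. Let $\zeta:\Pi\to[0,1]$ be smooth and compactly supported, with $\partial_y\zeta=0$ on the road. We require $\zeta=1$ near the origin and on a translate of the support of the bump. Let $\chi:\Pi\to[0,1]$ be smooth, compactly supported, even in $x$, nonincreasing in $|x|$, and equal to $1$ on the support of $\zeta$. For $c>0$, let $U^c$ be the solution with zero initial datum of
\begin{equation}\label{niche}
\begin{cases}
\partial_tu-D\partial_{xx}u=\mu(v|_{y=0}-u)+N\chi(x-ct,0)(b-u)^+,\\
\partial_tv-d\Delta v=f(v)+N\chi(x-ct,y)(b-v)^+,\\
-d\,\partial_yv|_{y=0}=\nu(u-v|_{y=0}).
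\end{cases}
\end{equation}
The niche sustains the population, but has no effect where the density exceeds $b$.

We take $N$ so large that $t\sigma\zeta(x-ct,y)$, used for both components, is a subsolution for $t\in[0,1]$. Then $U^c(1,x+c,y)\geq\sigma\zeta(x,y)$. As $U^c$ is a supersolution of \eqref{rf}, it lies above an invading solution from time $1$ on. In the moving frame the system is autonomous and $0$ is a subsolution. Hence $U^c(t,x+ct,y)$ increases in $t$ to a stationary solution $a=(a_u,a_v)$, with $a_u(0)\geq\sigma$.

\begin{theorem}\label{th niche}
If $c<c_*$, then $a\equiv1$. If $c>c_*$, then $a$ is nonincreasing in $x$ for $x\geq0$, and $a\to0$ as $x\to+\infty$, locally uniformly in $y$.
\end{theorem}

\begin{proof}
The first statement holds because $c\,e_x\in\V$. Assume that $c>c_*$.

\medskip
\emph{Step 1. Monotonicity.} Fix $T>0$ and $x_1\geq cT$. For $t\leq T$ and $x\geq x_1$, we have $\chi(2x_1-x-ct,y)\geq\chi(x-ct,y)$. So $U^c(t,2x_1-x,y)$ is a supersolution of \eqref{niche} in $\{x\geq x_1\}$, and it lies above $U^c$ there by Lemma \ref{cp}. Writing this at $t=T$ and letting $T\to+\infty$, we find that $a$ is nonincreasing for $x\geq0$, and that $a(-x,y)\geq a(x,y)$ for $x\geq0$.

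As $x\to+\infty$, $a$ therefore converges to a steady state of \eqref{rf} that does not depend on $x$. It has the form $(V(0),V(y))$, with
$$
dV''+f(V)=0,\qquad V'(0)=0,\qquad0\leq V\leq1.
$$

\emph{Step 2. The population does not outrun the niche.} Suppose that $V\equiv1$. Then $a\equiv1$ by Step 1. Hence there is $T_0$ such that $U^c\geq b$ on the niche for $t\geq T_0$. From then on, $U^c$ solves \eqref{rf}.

Let $U$ be an invading solution. For $T$ large, $U(t+T,\cdot)\geq b$ on the niche for all $t\in[0,T_0]$. Thus $U(\cdot+T,\cdot)$ solves \eqref{niche} on $[0,T_0]$, and lies above $U^c$ there. This order persists after $T_0$, since both pairs then solve \eqref{rf}. We infer that $c\,e_x\in\V$, which contradicts $c>c_*$. So $V\not\equiv1$.

\medskip
\emph{Step 3. Cases {\rm(M)} and {\rm(I)}.} Here $V$ is concave and bounded, with $V'(0)=0$. It is therefore constant, and $V\leq\theta$. In case (M) this means $V\equiv0$.

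In case (I), let $L$ and $m>\theta$ be given by Lemma \ref{barrier} for $\alpha=0$. Take $x_1$ ahead of the niche, and so large that $a_v\leq m$ for $x\geq x_1$, $y\leq L$. The lemma applies to $U^c(t,x+x_1,y)$. It gives $a\leq Ce^{-\tau(x-x_1)}$, whence $V\equiv0$.

\medskip
\emph{Step 4. Case {\rm(B)}: a nonzero limit is unstable.} Suppose that $V\not\equiv0$, so that $V>0$. We claim that the form $\mathcal Q(\phi):=\int_0^\infty(d\phi'^2-f'(V)\phi^2)$ is negative for some compactly supported $\phi\in H^1(0,+\infty)$. This is clear if $V\equiv\theta$.

Otherwise $V''(0)\neq0$. Let $y_1\leq+\infty$ be the first positive zero of $V'$, and let $\phi_1:=|V'|$ on $[0,y_1)$, extended by $0$. This function solves the linearized equation in $(0,y_1)$. It belongs to $H^1_0(0,+\infty)$: if $y_1=+\infty$, then $V'\in L^1\cap L^\infty$ and $d\int V''^2=\int f'(V)V'^2$. Thus $\mathcal Q(\phi_1)=0$. If $\phi_2$ is smooth, with compact support in $[0,y_1)$ and $\phi_2(0)=1$, then
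$$
\mathcal Q(\phi_1+\e\phi_2)=-2\e d|V''(0)|+O(\e^2).
$$
The claim follows by truncation.

Taking $\phi_0=\phi(0)$ in \eqref{ray}, we see that \eqref{eig}, with $b_0=0$ and potential $f'(V)$, has a principal eigenvalue $\Lambda>0$ for $L$ large. Let $(\phi_0,\phi)$ be the eigenfunction.

\medskip
\emph{Step 5. Case {\rm(B)}: conclusion.} We work in the moving frame. Let $j(x):=\tanh(k(x-x_1))$, where $4\max\{d,D\}k^2=\Lambda$ and $x_1$ is ahead of the niche. For $x\geq x_1$ we have $j'\geq0$ and $j''\geq-2k^2j$. Define
$$
\ol U:=a-\e j(x)\,(\phi_0,\phi(y))\quad\text{for }x\geq x_1,\ y\leq L,\qquad\ol U:=a\quad\text{elsewhere}.
$$
For $x_1$ large and $\e$ small, we have in this half-strip $\ol U\geq0$ and
$$
f(a_v)-f(a_v-\e j\phi)\geq\big(f'(V)-\Lambda/2\big)\e j\phi.
$$
There, the boundary condition holds exactly, and
\begin{align*}
-D\ol u''-c\ol u'-\mu(\ol v|_{y=0}-\ol u)&=\e\phi_0\,(Dj''+cj'+\Lambda j)\geq0,\\
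-d\Delta\ol v-c\partial_x\ol v-f(\ol v)&\geq\e\phi\,(dj''+cj'+\Lambda j/2)\geq0.
\end{align*}
Elsewhere $U^c\leq a=\ol U$. Lemma \ref{cp} yields $U^c\leq\ol U$ for all times, and thus $a\leq\ol U$. This is absurd, so $V\equiv0$.
\end{proof}

Let $U$ be any solution of \eqref{rf} and let $c>c_*$. Lemma \ref{shift} with $\ol U=U^c$ gives $U(t,x,y)\leq a(x-c(t+T),y)$ whenever $t\geq1$ or $|z|\geq R$. Theorem \ref{th niche} then implies that, for every $L>0$,
\begin{equation}\label{ahead}
\sup\{v(t,x,y):\ t\geq0,\ x\geq ct+x_1,\ y\leq L\}\longrightarrow0\quad\text{as }x_1\to+\infty.
\end{equation}

\section{The invasion set}\label{sec shape}

\subsection{Velocities attained by small populations}

\begin{prop}\label{linear set}
The set $\Wl\cap\Pi$ is contained in the closure of $\V$.
\end{prop}

\begin{proof}
We may assume that $r>0$, so that we are in case (M). By Lemma \ref{concat}, $\V$ is star-shaped about $0$. It is thus enough to show that $(1-\eta)z\in\V$ when $\eta\in(0,1)$ and $z=(x,y)\in\partial\Wl$ with $y>0$.

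\medskip
\emph{Step 1. Choice of a path.} The function $k\mapsto z\cdot k-G(k)$ has maximum $0$, attained at some $(\lambda,\beta)$. Hence $z$ is a subgradient of $G$ at this point. Since $y>0$, we have $\beta>0$, $G(\lambda,\beta)=d(\lambda^2+\beta^2)+r$, and
$$
z=sp\,e_x+(1-s)q,\qquad q:=2d(\lambda,\beta),\qquad s\in[0,1).
$$
If $s>0$, then $H(\lambda)=G(\lambda,\beta)$, so that $\beta=\beta(\lambda)$ and $p=H'(\lambda)$. In that case we set $\ell_1:=H^*(p)=p\lambda-H(\lambda)$. If $s=0$, we set $p:=0$ and $\ell_1:=0$. With
$$
\ell_2:=\frac{|q|^2}{4d}-r=q\cdot(\lambda,\beta)-G(\lambda,\beta),
$$
we have in both cases
\begin{equation}\label{balance}
s\ell_1+(1-s)\ell_2=0.
\end{equation}

We claim that $\ell_1\geq0\geq\ell_2$. This is clear if $s=0$. If $s>0$, then $H'=2d(\lambda+\beta\beta')$ gives $\ell_1-\ell_2=2d\beta(\lambda\beta'-\beta)$. Differentiating \eqref{beta} and using $\beta\omega'(\beta)\leq\omega(\beta)$, we get
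$$
\lambda\beta'=\frac{2\big(d\beta^2+r+\omega(\beta)\big)}{2d\beta+\omega'(\beta)}>\beta.
$$
So $\ell_1>\ell_2$, and the claim follows from \eqref{balance}.

\medskip
\emph{Step 2. Decay along the road.} Let $p':=(1-\eta)p$. Since $H^*$ is convex and $H^*(0)=-r$, we have $H^*(p')<\ell_1$. Let $\Phi$ be given by Lemma \ref{linear sub} for $p'$ and $\ell_1$. Consider an invading solution whose datum is above $\e\Phi$, with $\e$ small. Then $v(st,x,y)\geq\e e^{-\ell_1st}\Phi_v(x-p'st,y)$, where $\Phi_v$ is the second component of $\Phi$.

As $f\geq0$, $v$ is a supersolution of the heat equation in the field. For each $R>0$, there is therefore $\e_1>0$, independent of $t$, such that
$$
v(st+1,\cdot)\geq\e_1e^{-\ell_1st}\quad\text{on the disc of radius $R$ centred at }z_t:=(p'st,R+1).
$$

\emph{Step 3. Growth in the field.} Let $O'\subset\{y>0\}$ be a small open disc around $(1-\eta)q$, on which $\sup\big(|q'|^2/4d-r\big)<\ell_2$. Let $\phi_R$ be the principal Dirichlet eigenfunction of $-\Delta$ in the disc of radius $R$, extended by $0$. Take $R$ large and then $\e_2>0$ small. For $q'\in O'$ and $0\leq t'\leq(1-s)t-1$, consider
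$$
\e_2\,e^{-\ell_1st-\ell_2t'}\,e^{-q'\cdot Z/2d}\phi_R(Z),\qquad Z:=(x,y)-z_t-t'q'.
$$
By \eqref{balance} and $\ell_2\leq0$, this function is at most a constant times $\e_2$, uniformly in $t$, $t'$ and $q'$. It is therefore a subsolution in the field, and it lies below $v(st+1+t',\cdot)$.

At the final time, its value at $Z=0$ is $\e_2e^{\ell_2}\phi_R(0)$, which does not depend on $t$. As $q'$ ranges over $O'$, the final centres cover $tO$ for large $t$, where $O$ is a fixed neighbourhood of $(1-\eta)z$. Since $\theta=0$, Lemma \ref{upgrade} gives $(1-\eta)z\in\V$.
\end{proof}

\subsection{Proof of Theorem \ref{th shape}}

The three sets in the definition of $\W$ are convex and symmetric in $x$ and in $y$. Their convex hull has the support function
$$
h(e):=\max\{c_0,\ c_*|e\cdot e_x|,\ \cl(e)\},\qquad|e|=1.
$$
By symmetry and convexity, each of the three sets contains $(x,y')$ whenever it contains $(x,y)$ and $|y'|\leq|y|$. Hence $\W$ is also the convex hull of their intersections with $\Pi$.

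\medskip
\emph{Statement (ii).} Let $\mathcal C$ be the convex hull of $\{\pm c_*e_x\}\cup(\Wl\cap\Pi)$. Proposition \ref{linear set} and Lemma \ref{concat}(i) show that $\mathcal C\subset\ol\V$. A point $z\in(1-\e)\W$ can be written
$$
z=(1-\e)\big((1-s_0)q+s_0q'\big),\qquad q\in\mathcal C,\quad|q'|\leq c_0,\quad s_0\in[0,1].
$$
With $s:=\e+(1-\e)s_0$, this gives $|z-(1-s)q|\leq(s-\e)c_0<sc_0$. After a small perturbation, we may assume that $q\in\V$ and $s<1$. By Lemma \ref{concat}(ii), $U\to1$ uniformly on $t\K$ for some neighbourhood $\K$ of $z$ in $\Pi$. The statement follows from the compactness of $(1-\e)\W$.

This also shows that $(1-\e)\W\subset\V$. In view of \eqref{cstar}, $\W\cap\{y=0\}=[-c_*,c_*]\times\{0\}$.

\medskip
\emph{Statement (i).} Let $e=(\cos\alpha,\sin\alpha)$ with $\alpha\in[0,\pi/2)$, and let $c>h(e)$. Take $L$ and $m$ from Lemma \ref{barrier}. In the region $\{z\cdot e>ct,\ y\leq L\}$ we have $x>ct/\cos\alpha-L\tan\alpha$, and $c/\cos\alpha>c_*$. By \eqref{ahead}, the translate $U(t,x+x_1,y)$ satisfies the hypotheses of Lemma \ref{barrier} for $x_1$ large. Hence
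$$
U(t,z)\leq Ce^{-\tau(z\cdot e-ct)}\quad\text{for all }t\geq0,\ z\in\Pi.
$$

There are finitely many such directions $e_1,\dots,e_n$ for which
$$
\{z\in\Pi:\ x\geq0,\ z\cdot e_i\leq(1+\e/2)h(e_i)\ \text{ for all }i\}\subset(1+\e)\W.
$$
Using the above estimate with $c=(1+\e/4)h(e_i)$, we obtain (i) for $x\geq0$. The case $x\leq0$ is symmetric.\qed

\section{Influence of the diffusion on the road}\label{sec D}

This section is devoted to Theorem \ref{th D}.

\subsection{Small diffusion}

The first bound in statement (i) is \eqref{crude}. For the second, consider the pair whose two components equal $\varphi(x-c_0t)$. It satisfies the last two equations of \eqref{rf}. On the road, its defect is
$$
-c_0\varphi'-D\varphi''=\frac Ddf(\varphi)+c_0\Big(1-\frac Dd\Big)|\varphi'|.
$$
Assume that $D\leq dc_0^2/(c_0^2+dM_-)$. Then $D\leq d$, so the defect is nonnegative where $f(\varphi)\geq0$. Where $f(\varphi)<0$ it is nonnegative too, because $f(\varphi)\geq-M_-\varphi$ and $d|\varphi'|\geq c_0\varphi$ (see the proof of Lemma \ref{planar}). Lemma \ref{shift} gives $c_*\leq c_0$.

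\subsection{The response of the field}

The function $\psi_s$ is the increasing limit, as $t\to+\infty$, of the solution of the parabolic version of \eqref{layer} starting from $0$. It takes values in $[0,1]$ and is nondecreasing in $s$. By minimality, it is left-continuous in $s$.

\begin{lemma}\label{sign}
There is $s_c\in[0,1]$ such that $g\leq0$ on $[0,s_c]$ and $g>0$ on $(s_c,1)$. In cases {\rm(M)} and {\rm(I)}, $s_c=\theta$ and $\A>0$. In case {\rm(B)}, $s_c>0$, $g$ has a negative upper bound on each compact subset of $(0,s_c)$, and $\A$ can have either sign. It is negative for small $\nu$.
\end{lemma}

\begin{proof}
Note that $\nu g(s)=d\psi_s'(0)$. In cases (M) and (I), $\psi_s$ is concave and bounded, so $g\geq0$. Equality holds if and only if $\psi_s\equiv s$, that is, $f(s)=0$.

In case (B), let $\theta_1\in(\theta,1)$ be the positive zero of $F$. We set
$$
\Sigma(\varrho):=\varrho+\nu^{-1}\sqrt{-2dF(\varrho)}\quad\text{for }\varrho\in[0,\theta_1],\qquad s_c:=\min\{1,\max\Sigma\}.
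$$
The maximum of $\Sigma$ is attained in $(0,\theta_1)$. For $0<s\leq s_c$, let $\varrho_s\in(0,\theta_1)$ be the least root of $\Sigma(\varrho)=s$. The solution of $d\psi'=-\sqrt{-2dF(\psi)}$ with $\psi(0)=\varrho_s$ solves \eqref{layer}. Hence $g(s)\leq\varrho_s-s=-\nu^{-1}\sqrt{-2dF(\varrho_s)}$, which gives the negative bounds.

Let now $s_c<s<1$, and consider the constant $d\psi_s'^2/2+F(\psi_s)$. If it were nonpositive, we would have $\psi_s(0)\leq\theta_1$ and $s=\psi_s(0)-d\psi_s'(0)/\nu\leq\Sigma(\psi_s(0))$, which is false. So it is positive. An orbit of positive energy stays in $[0,1]$ only if it is constant equal to $1$ or increases to $1$. The first option requires $s=1$. Therefore
\begin{equation}\label{burnt}
\nu g(s)=\sqrt{2d\big(F(1)-F(\psi_s(0))\big)}>0.
\end{equation}

If $\nu$ is small, then $s_c=1$ and $\A<0$. Finally, fix $d$ and $\nu$, take $f(s)=s(1-s)(s-\theta)$, and let $\theta\to0$. Then $s_c\to0$, so the negative part of $\A$, which is at most $s_c^2$, tends to $0$. For $s\in[1/4,1/2]$, either $g(s)\geq1/4$, or $\psi_s(0)\leq3/4$ and \eqref{burnt} bounds $g(s)$ from below, uniformly in $\theta$. Thus $\A>0$ for small $\theta$.
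\end{proof}

\subsection{Acceleration when $\A>0$}

\begin{proof}[Proof of Theorem \ref{th D}(ii)]
By Lemma \ref{sign}, we can take $\sigma\in(s_c,1)$ so close to $1$ that
\begin{equation}\label{area}
\int_s^\sigma g>0\quad\text{for all }s\in[0,\sigma),
\end{equation}
and that $\sigma$ is admissible in Section \ref{sec niche}. Suppose that the conclusion fails. Then there are $D_n\to+\infty$ and $c_n>c_*(D_n)$ with $\e_n:=c_n/\sqrt{D_n}\to0$. Let $a^n$ be the corresponding stationary states of Theorem \ref{th niche}. They are supersolutions of \eqref{rf} in the moving frame.

\medskip
\emph{Step 1. Rescaling.} Choose $x_n\geq0$ such that $a^n_u(x_n)=\sigma$. For $X\geq0$, set
$$
W_n(X):=a^n_u(x_n+\sqrt{D_n}X),\qquad V_n(X):=a^n_v(x_n+\sqrt{D_n}X,0).
$$
Then $W_n$ is nonincreasing and
\begin{equation}\label{Wn}
W_n''+\e_nW_n'+\mu(V_n-W_n)\leq0.
\end{equation}
In particular $W_n'(X+\tau)\leq e^{-\e_n\tau}W_n'(X)+\mu\tau$ for $\tau\geq0$. Integrating over $\tau\in[0,1]$ and using $0\leq W_n\leq1$, we find $W_n'\geq-2-\mu$ for large $n$. Along a subsequence, $W_n$ converges locally uniformly to a nonincreasing Lipschitz function $W$, with $W(0)=\sigma$.

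\medskip
\emph{Step 2. The limit inequality.} Fix $X>0$ and $0\leq s<W(X)$. For $R,T>0$, consider
$$
v_n(t,x,y):=a^n_v(x_n+\sqrt{D_n}X+x-c_nt,y),\qquad-T\leq t\leq0,\quad|x|\leq R,\quad0\leq y\leq R.
$$
As $(R+c_nT)/\sqrt{D_n}\to0$, the corresponding density on the road is at least $s$ for large $n$. Thus $v_n$ is a supersolution of the equation in the field, and $-d\partial_yv_n\geq\nu(s-v_n)$ at $y=0$.

We compare $v_n$ with the solution in this box that satisfies the last condition with equality, and vanishes at $t=-T$ and on the other sides. The value of this solution at $(0,0,0)$ tends to $\psi_s(0)$ as $R\to+\infty$ and then $T\to+\infty$. Hence $\liminf V_n(X)\geq\psi_s(0)$. By left-continuity, $\liminf V_n(X)\geq\psi_{W(X)}(0)$, and this is trivial if $W(X)=0$. Applying Fatou's lemma in \eqref{Wn}, we obtain
$$
W''+\mu g(W)\leq0\quad\text{in the sense of distributions on }(0,+\infty).
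$$

\emph{Step 3. Conclusion.} Since $g(\sigma)>0$, $W$ is not constant, and $W(+\infty)<\sigma$. The function $W'$ is nonpositive and locally of bounded variation. By the chain rule, $\frac12W'^2-\mu\int_W^\sigma g$ is nondecreasing. Its limit at $0$ is nonnegative. Along a sequence $X\to+\infty$ on which $W'\to0$, it tends to $-\mu\int_{W(+\infty)}^\sigma g$. This is negative by \eqref{area}, a contradiction.
\end{proof}

\subsection{Saturation when $\A<0$}

\begin{proof}[Proof of Theorem \ref{th D}(iii)]
By Lemma \ref{sign}, we are in case (B).

\medskip
\emph{Step 1. A profile on the road.} Let $\Psi(s):=\psi_s(0)$ for $s\leq1$ and $\Psi(s):=1$ for $s>1$. This function is nondecreasing. For $\eta=1/n$, set
$$
g_\eta(s):=\eta-s+\frac1\eta\int_{2\eta}^{3\eta}\Psi(s+\tau)\,d\tau\ \geq\ \Psi(s+2\eta)+\eta-s.
$$
This function is Lipschitz, and it tends to $g$ in $L^1(0,1)$ as $\eta\to0$. Moreover $g_\eta(s)\leq g(s+3\eta)+4\eta$ when $s+3\eta\leq1$.

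Choose $\delta\in(0,s_c)$ such that $\int_\delta^1g<0$. By Lemma \ref{sign}, we can fix $\eta$ so small that $g_\eta<0$ on $[\delta,(\delta+s_c)/2]$ and $\int_\delta^sg_\eta<0$ for all $s\in(\delta,1]$. For $N$ large, the function $\ol g(s):=\max\{g_\eta(s),-N(s-\delta)\}$ also satisfies $\int_\delta^s\ol g<0$ for all $s\in(\delta,1]$. The solution of
$$
W'=-\Big(-2\mu\int_\delta^W\ol g\Big)^{1/2},\qquad W(0)=1,
$$
decreases to $\delta$ on $[0,+\infty)$. It has a bounded derivative and satisfies $W''+\mu\ol g(W)=0$.

\medskip
\emph{Step 2. A supersolution.} Let $M:=\max f'$, $\kappa:=\sqrt{M/d}$, $c:=2\sqrt{dM}$ and $X:=x-ct$. Set $\ol u:=1$ for $X\leq0$ and $\ol u:=W(X/\sqrt D)$ for $X\geq0$. For each level $s_k:=k\eta\in(\delta,1]$, let $X_k\geq0$ be such that $W(X_k/\sqrt D)=s_k$. We define
$$
\ol v:=\min\Big\{1,\ \min_k\big(\psi_{s_k}(y)+E_k\big)\Big\},\qquad E_k:=e^{-\kappa(X-X_k)}.
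$$
Then $\ol u=\ol v=1$ for $X\leq0$.

Consider a point where $\ol v=\psi_{s_k}+E_k<1$. In the field, the defect is
$$
(c\kappa-d\kappa^2)E_k+f(\psi_{s_k})-f(\psi_{s_k}+E_k).
$$
It is nonnegative because $c\kappa-d\kappa^2=M$. Since $E_k<1$, we have $X>X_k$ and so $\ol u\leq s_k$. At $y=0$ this gives $-d\partial_y\ol v+\nu(\ol v-\ol u)=\nu(s_k+E_k-\ol u)\geq0$.

It remains to check the inequality on the road for $X>0$. Let $s:=\ol u(X)$. We claim that, if $D$ is large enough, independently of $X$,
$$
\ol v(X,0)\leq\Psi(s+2\eta)+\eta.
$$
This is obvious if $s+\eta>1$. Otherwise there is a level $s_k\in[s+\eta,s+2\eta]$. Then $X-X_k\geq\eta\sqrt D/\|W'\|_\infty$, so $E_k\leq\eta$ for $D$ large, and the claim follows. We deduce that
$$
\partial_t\ol u-D\partial_{xx}\ol u\geq-W''=\mu\ol g(\ol u)\geq\mu(\ol v|_{y=0}-\ol u).
$$

\emph{Step 3. Conclusion.} By Lemma \ref{cp}, every solution lies below a translate of $(\ol u,\ol v)$. Hence $\limsup_{t\to+\infty}u(t,c't)\leq\delta<1$ for every $c'>c$, and $c_*\leq c$.
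\end{proof}

Together with Lemma \ref{sign}, this completes the proof of Theorem \ref{th D}.

\section{Conclusion}

Invasions in the road-field model have an asymptotic shape for all three classical types of reaction. This shape combines three mechanisms: nonlinear propagation along the road, planar fronts in the field, and the transport of small populations, which matters only if they can grow. The speed along the road is the largest speed at which the population can outrun a moving niche.

The effect of the road depends on the kind of Allee effect. If sparse populations do not decline, the speed is of order $\sqrt D$, as in the Fisher-KPP case. If they decline, a fast road also carries individuals to places where they die. The number $\A$ measures the balance between this loss and the supply from the invaded region. When it is negative, the speed stays bounded however fast the road is.

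We leave open the case $\A=0$, the exact values of $D$ for which $c_*>c_0$, and the convergence to a travelling wave near the road.

\begin{thebibliography}{99}

\bibitem{A} E. Affili. A Fisher-KPP model with a fast diffusion line in periodic media. arXiv:2009.14760.

\bibitem{AW} D. G. Aronson and H. F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. in Math.}, 30:33--76, 1978.

\bibitem{BDR1} H. Berestycki, R. Ducasse and L. Rossi. Generalized principal eigenvalues for heterogeneous road-field systems. arXiv:1810.13180.

\bibitem{BDR2} H. Berestycki, R. Ducasse and L. Rossi. Influence of a road on a population in an ecological niche facing climate change. arXiv:1903.02221.

\bibitem{BRR1} H. Berestycki, J.-M. Roquejoffre and L. Rossi. The influence of a line with fast diffusion on Fisher-KPP propagation. \emph{J. Math. Biol.}, 66:743--766, 2013.

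\bibitem{BRR3} H. Berestycki, J.-M. Roquejoffre and L. Rossi. The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations. \emph{Comm. Math. Phys.}, 343:207--232, 2016.

\bibitem{D1} L. Dietrich. Existence of travelling waves for a reaction-diffusion system with a line of fast diffusion. \emph{Appl. Math. Res. Express}, (2):204--252, 2015.

\bibitem{D2} L. Dietrich. Velocity enhancement of reaction-diffusion fronts by a line of fast diffusion. \emph{Trans. Amer. Math. Soc.}, 369:3221--3252, 2017.

\bibitem{DR} L. Dietrich and J.-M. Roquejoffre. Front propagation directed by a line of fast diffusion: large diffusion and large time asymptotics. \emph{J. \'Ec. polytech. Math.}, 4:141--176, 2017.

\bibitem{FM} P. C. Fife and J. B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.}, 65:335--361, 1977.

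\bibitem{GMZ} T. Giletti, L. Monsaingeon and M. Zhou. A KPP road-field system with spatially periodic exchange terms. \emph{Nonlinear Anal.}, 128:273--302, 2015.

\bibitem{HL} C. Henderson and K.-Y. Lam. A Hamilton--Jacobi approach to road-field reaction-diffusion models. Preprint, 2024.

\bibitem{J} C. K. R. T. Jones. Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions. \emph{Rocky Mountain J. Math.}, 13:355--364, 1983.

\bibitem{K} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976. Chapter VII.

\bibitem{Ro} L. Rossi. Symmetrization and anti-symmetrization in parabolic equations. \emph{Proc. Amer. Math. Soc.}, 145:2527--2537, 2017.

\bibitem{We} H. F. Weinberger. Long-time behavior of a class of biological models. \emph{SIAM J. Math. Anal.}, 13:353--396, 1982.

\bibitem{XRW} Y. Xu, S. Ruan and Z.-C. Wang. Asymptotic spreading speeds of a road-field reaction-diffusion predator-prey model. arXiv:2609.37652.

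\bibitem{Z} M. Zhang. Spreading speeds and pulsating fronts for a field-road model in a spatially periodic habitat. arXiv:2205.05332.

\end{thebibliography}
\end{document}
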